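\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{num}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\K}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cF}{\mathcal{F}}

\title[G-quadratic algebras without Koszul filtrations]{G-quadratic algebras without Koszul filtrations: elementary examples over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berghofer, Nicklasson, Thompson, and Westerb\"ack showed, by a computer search over the field with three elements, that a G-quadratic algebra need not have a Koszul filtration. We give a short proof by hand which is valid over every field. The example is obtained by omitting one of the ten quadrics that define the rational normal quintic. We also give an Artinian example.
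\end{abstract}
\maketitle

\section{Introduction}
\noindent
A standard graded algebra is Koszul, in the sense of Priddy \cite{Priddy}, when the minimal free resolution of its residue field is linear. Since this resolution is usually infinite, Koszulness is most often established through a sufficient condition. One such condition is to be G-quadratic, that is, to have a quadratic Gr\"obner basis in suitable coordinates. Another, due to Conca, Trung, and Valla \cite{CTV}, is to have a Koszul filtration. The second condition does not imply the first, and Ene, Herzog, and Hibi \cite{EHH} expected the following question to have a negative answer as well.

\begin{qst}
Must a G-quadratic algebra admit a Koszul filtration?
\end{qst}

Berghofer, Nicklasson, Thompson, and Westerb\"ack confirmed this expectation \cite[Theorems 1.2 and 6.4]{BNTW}, using an Artinian algebra in twelve variables over $\mathbb{F}_3$. Their proof runs through $265720$ linear forms in Macaulay2, and excludes the $37$ that have linear annihilators by further computations of colon ideals and free resolutions. More recently, Berghofer \cite{Berghofer} proved by hand that the pinched Veronese has no Koszul filtration over any field, but that algebra is not known to be G-quadratic. Our main result, Theorem \ref{thm_quintic}, proves the existence theorem of \cite{BNTW} with a different algebra, which requires neither a computer nor a restriction on the field.

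\begin{thm}\label{thm_A}
Over every field, nine quadratic binomials in six variables can be chosen so that they form a Gr\"obner basis and define an algebra admitting no Koszul filtration.
\end{thm}

The obstruction we use is due to Conca, Rossi, and Valla \cite[p.~101]{CRV}; see also \cite[Section 2]{Conca}. They observed that a generic Artinian complete intersection of five quadrics has no Koszul filtration, because no product of two nonzero linear forms vanishes in it. Their algebra is not G-quadratic. Our contribution is to produce the same obstruction from a quadratic Gr\"obner basis. We remove one quadric from a Gr\"obner basis of a prime ideal, in such a way that the ideal changes only in degree two. The missing quadric becomes a socle element, while products of nonzero linear forms remain nonzero.

The example also disproves \cite[Conjecture 1.4]{BNTW} and answers a question of Piontkovski \cite{Piontkovski}; see Remarks \ref{rem_conj} and \ref{rem_flags}. Since the algebra in \cite{BNTW} is Artinian and ours is not, we add a second example, in Theorem \ref{thm_artinian}, which gives the following.

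\begin{thm}\label{thm_B}
Over every field, some Artinian G-quadratic algebra admits no Koszul filtration.
\end{thm}

Section \ref{sec_prelim} recalls the definitions. Theorem \ref{thm_A} is proved in Section \ref{sec_quintic} and Theorem \ref{thm_B} in Section \ref{sec_artinian}; these two sections are independent of each other.

\section{Preliminaries}\label{sec_prelim}
\noindent
Throughout, $\K$ is an arbitrary field, $S$ is a polynomial ring over $\K$ with its standard grading, and $R=S/I$ is a standard graded algebra with homogeneous maximal ideal $\m_R\neq(0)$.

\begin{num}[Gr\"obner bases]\label{par_GB}
Positive weights on the variables determine a term order on $S$: compare monomials by weight, and break ties lexicographically. Let $G$ be a set of quadrics with distinct initial monomials, and call a monomial \emph{standard} if it is divisible by none of these. Division of a form $f$ by $G$ leaves a remainder which is congruent to $f$ modulo $(G)$ and is a linear combination of standard monomials of the same degree as $f$.

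The S-polynomials of $G$ are forms of degree $3$ or $4$ in $(G)$. By Buchberger's criterion \cite[Chapter 2, \S6]{CLO}, the set $G$ is therefore a Gr\"obner basis provided that every form of degree at least $3$ in $(G)$ leaves remainder zero. In that case $S/(G)$ is G-quadratic, and the standard monomials form a $\K$-basis of it.
\end{num}

\begin{num}[Koszul filtrations]\label{par_KF}
Call an ideal of $R$ \emph{linear} if it is generated by a subset of $R_1$; the zero ideal is linear. Following \cite{CTV}, a \emph{Koszul filtration} is a family $\cF$ of linear ideals, containing $\m_R$, in which each nonzero member $\fa$ has a subideal $\fb\subsetneq\fa$ such that $\fa/\fb$ is cyclic and both $\fb$ and $\fb:\fa$ lie in $\cF$.

We need only one well-known consequence of this definition:
\begin{equation}\label{eq_necessary}
\text{if $R$ has a Koszul filtration, then $(0):\ell$ is linear for some $0\neq\ell\in R_1$.}
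\end{equation}
Indeed, choose a nonzero $\fa\in\cF$ with $\dim_\K\fa_1$ minimal. The corresponding $\fb$ must be zero. Hence $\fa=(\ell)$ for a linear form $\ell$, and $(0):\ell$ lies in $\cF$.
\end{num}

\section{A G-quadratic algebra from the rational normal quintic}\label{sec_quintic}

\begin{exam}\label{ex_quintic}
Let $S=\K[x_0,\ldots,x_5]$ and $R=S/(G)$, where $G$ consists of the binomials
\[
\begin{array}{lll}
x_1^2-x_0x_2,\qquad & x_0x_3-x_1x_2,\qquad & x_0x_4-x_2^2,\\[2pt]
x_4^2-x_3x_5, & x_2x_5-x_3x_4, & x_1x_5-x_3^2,\\[2pt]
x_1x_3-x_2^2, & x_2x_4-x_3^2, & x_0x_5-x_2x_3.
\end{array}
\]
Give $x_0,\ldots,x_5$ the weights $4,3,1,1,3,4$. The initial term of each binomial is then the one written first. The two terms of each binomial have the same sum of indices, so $G$ lies in the kernel $P$ of
\[
\varphi\colon S\longrightarrow\K[s,t],\qquad x_i\longmapsto st^i.
\]
Thus $P$ is the prime ideal of the rational normal quintic. It contains no nonzero linear form. The quadric of $P$ that has been left out of $G$ is
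\[
q=x_1x_4-x_2x_3.
\]
\end{exam}

\begin{thm}\label{thm_quintic}
The algebra $R$ of Example \ref{ex_quintic} is G-quadratic, and $(0):\ell$ is not linear for any nonzero $\ell\in R_1$. In particular, $R$ has no Koszul filtration.
\end{thm}

The proof rests on one lemma, obtained by the usual comparison of standard monomials with their images under a monomial map, as in \cite{Sturmfels}.

\begin{lem}\label{lem_quintic}
The set $G$ is a Gr\"obner basis, and $(G)_d=P_d$ for all $d\geq3$.
\end{lem}

\begin{proof}
Let $u$ be a standard monomial of degree $d\geq3$. Each of the six products $x_i\cdot x_1x_4$ is divisible by an initial term, namely by
\[
x_0x_4,\quad x_1^2,\quad x_2x_4,\quad x_1x_3,\quad x_4^2,\quad x_1x_5
\]
for $i=0,\ldots,5$ respectively. So $x_1x_4$ does not divide $u$. The nine initial terms together with $x_1x_4$ generate the ideal
\[
(x_1^2,x_4^2)+(x_0,x_1)(x_3,x_4,x_5)+x_2(x_4,x_5),
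\]
and $u$ lies outside it. Writing $\varphi(u)=s^dt^e$, we are left with three cases, in which $\varepsilon\in\{0,1\}$:
\[
\begin{array}{lll}
\text{$u$ involves $x_0$ or $x_1$:}\quad & u=x_0^ax_1^\varepsilon x_2^b,\quad & e=2b+\varepsilon<2d;\\[2pt]
\text{$u$ involves only $x_2,x_3$:} & u=x_2^ax_3^b, & e=2d+b\in[2d,3d];\\[2pt]
\text{$u$ involves $x_4$ or $x_5$:} & u=x_3^ax_4^\varepsilon x_5^b, & e=3d+2b+\varepsilon>3d.
\end{array}
\]
The pair $(d,e)$ determines first the case and then the exponents. Hence $\varphi$ sends the standard monomials of degree $d$ to distinct monomials, and no nonzero linear combination of them lies in $P$.

Now let $f\in P_d$. Since $G\subseteq P$, the remainder of $f$ on division by $G$ is such a linear combination lying in $P$, so it is zero. This shows that $P_d=(G)_d$ and, by \ref{par_GB}, that $G$ is a Gr\"obner basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quintic}]
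By Lemma \ref{lem_quintic}, $R$ is G-quadratic. Both terms of $q$ are standard, so $q\neq0$ in $R$. On the other hand, $x_iq\in P_3=(G)_3$ for every $i$. Thus, for each nonzero $\ell\in R_1$, the ideal $(0):\ell$ contains $q$ and is nonzero.

This ideal contains no nonzero linear form. Indeed, if $\ell\ell'=0$ in $R$ with $\ell'\in R_1$, then $\varphi(\ell)\varphi(\ell')=0$ in the domain $\K[s,t]$, and $\ell'=0$ because $\varphi$ is injective on linear forms. So $(0):\ell$ is not linear, and \eqref{eq_necessary} rules out a Koszul filtration.
\end{proof}

\begin{rem}\label{rem_conj}
The second term of each binomial in $G$ is standard and coprime to the first. So $G$ is a reduced Gr\"obner basis of quadratic binomials whose terms have disjoint support. According to \cite[Conjecture 1.4]{BNTW}, every such basis should define an algebra with a Koszul filtration; Theorem \ref{thm_quintic} is a counterexample. The additional assertion for toric ideals in \cite[Conjecture 4.5]{BNTW} is not affected, as $(G)$ is not prime.
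\end{rem}

\begin{rem}\label{rem_flags}
Piontkovski \cite[Question 7.1]{Piontkovski} asked whether every commutative G-quadratic algebra has a Koszul flag, meaning a complete flag of linear ideals each having a linear resolution. The answer is no: by Theorem \ref{thm_quintic}, no ideal $(\ell)$ with $0\neq\ell\in R_1$ even has a linear presentation.

The choice of term order matters here. By \cite[Theorem 1.1]{EHH}, a quadratic Gr\"obner basis in the reverse lexicographic order forces the last variable to have a linear annihilator. Hence $R$ has no such basis in any system of coordinates.
\end{rem}

\section{An Artinian example}\label{sec_artinian}
\noindent
In an Artinian algebra with a quadratic Gr\"obner basis, the smallest variable has square zero, so some products of linear forms must vanish. We arrange instead that too few of them vanish.

\begin{exam}\label{ex_artinian}
Let $S=\K[x_1,\ldots,x_{16}]$ and $A=S/(H)$, where $H$ contains one quadric for each pair $i\leq j$ with $j-i\not\equiv 2,3\pmod 5$, namely
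\[
\begin{array}{ll}
x_ix_j & \text{if } j-i\leq1,\\[2pt]
x_ix_j-x_ax_b\qquad & \text{if } j-i\geq4, \text{ where } a+b=i+j \text{ and } b-a\in\{2,3\}.
\end{array}
\]
Give $x_i$ the weight $i^2$. In the second case $i<a<b<j$, so $i^2+j^2>a^2+b^2$. Thus the initial term is $x_ix_j$ in both cases.
\end{exam}

\begin{thm}\label{thm_artinian}
The algebra $A$ of Example \ref{ex_artinian} is G-quadratic with $A_3=0$, and $(0):\ell$ is not linear for any nonzero $\ell\in A_1$. In particular, $A$ has no Koszul filtration.
\end{thm}

\begin{proof}
For $i\leq j$, the monomial $x_ix_j$ is standard exactly when $j-i\equiv2,3\pmod5$. A sum of two such residues is never another one, so no monomial $x_ix_jx_k$ with $i\leq j\leq k$ is standard. By \ref{par_GB}, $H$ is a Gr\"obner basis and $A_3=0$. Counting the pairs with $j-i=2,3,7,8,12,13$ gives
\[
\dim_\K A_2=14+13+9+8+4+3=51.
\]
Moreover, if $|i-j|\geq2$, then $x_ix_j$ equals a standard monomial in $A$ and so is nonzero.

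Let $\ell,\ell'\in A_1$ be nonzero with $\ell\ell'=0$, and let $i$ and $j$ be the largest indices occurring in $\ell$ and $\ell'$, respectively. The algebra $A$ has a second grading in which $x_k$ has degree $k$. In this grading, the component of $\ell\ell'$ of degree $i+j$ is a nonzero scalar times $x_ix_j$. Hence $j\in\{i-1,i,i+1\}$. Taking a basis in echelon form, we see that the space $V$ of linear forms annihilating $\ell$ has dimension at most $3$. Therefore $\dim_\K VA_1\leq3\cdot16<51$. But $(0):\ell$ contains all of $A_2$, so it is not generated by $V$. Now apply \eqref{eq_necessary}.
\end{proof}

Both examples depend on having a nonzero socle, and in a domain the condition in \eqref{eq_necessary} holds trivially. This leaves a question that our method does not reach: does every G-quadratic domain have a Koszul filtration?

\end{document}
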